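\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{A Method to Determine the Parity of the $\Theta^+$ Pentaquark
without a Polarized Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known selection rules for the parity of the $\Theta^+$ in
$pp\to\Sigma^+\Theta^+$ either apply near threshold or involve all four
spins. We show that for spin $J\ge 3/2$ a polarized beam and the decay
angular distributions fix the parity at any energy, for all amplitudes
outside a set of measure zero. For $J=1/2$ this is impossible, but near
threshold a polarized beam alone can give a signal for either parity. If
the polarization of the decay nucleon is measured, neither proton need be
polarized: one correlation at $90^\circ$ is exactly equal to the parity,
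for every energy, spin and production mechanism.
\end{abstract}

The $\Theta^+(1540)$ baryon reported in 2003~\cite{leps} was not confirmed
by later experiments~\cite{crede}, but new searches are being
pursued~\cite{searches}. Should one of them succeed, the parity will be the
first test of the structure of the state. It is positive in the chiral
soliton model~\cite{dpp} and negative for four quarks and an antiquark in
their lowest orbital. The problem is also more general: the symmetry
relations derived below hold for any narrow baryon produced in $pp$
collisions together with a spin-1/2 partner.

Thomas, Hicks and Hosaka~\cite{thh} showed that at threshold
$pp\to\Sigma^+\Theta^+$ proceeds from the spin singlet if the parity is
positive and from the triplet if it is negative (see also
Ref.~\cite{pak}). Their method needs a polarized beam, a polarized target
and an energy at which the cross section is small. It was developed in terms
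of the energy dependence of the triplet cross section~\cite{han1,han2} and
worked out for arbitrary spin~\cite{rekalo,uzikov}. The spin transfer to the
hyperon needs no polarized target~\cite{rekalo,uzikov}, but it can establish
only negative parity, since a vanishing threshold value is allowed for
both~\cite{han2}. Final-state correlations and tensor polarizations have
also been studied, again at threshold~\cite{uzikov}. The one rule we know of
for this reaction at arbitrary energy is that of Nakayama and
Love~\cite{nl}, which involves all four spins. The parity can also be found
from the polarization of the nucleon in $\Theta^+\to KN$~\cite{bf}, but only
if the production mechanism polarizes the $\Theta^+$.

The classic determination of a parity at arbitrary energy uses reflection in
the reaction plane~\cite{bohr}. In $\pi p\to KY$ it makes the asymmetry on a
polarized target equal or opposite to the hyperon polarization~\cite{blr},
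and related methods exist for resonances produced on a polarized
target~\cite{gaillard}. We combine this reflection with the identity of the
protons in
\be
p+p\to\Sigma^+ +\Theta^+,\qquad \Sigma^+\to p\pi^0,\qquad \Theta^+\to KN .
\label{reaction}
\ee
Here a polarized beam at production angle $\pi-\theta$ does the work of a
polarized target at $\theta$. We treat first $J\ge3/2$, then $J=1/2$, and
finally unpolarized protons. Throughout, the $\Theta^+$ is a narrow state of
known spin $J$ and unknown parity $\eta$, whose signal has been separated
from the background. The $\Sigma^+$ has positive parity and the kaon is a
pseudoscalar.

Let $\vec p$ and $\vec k$ be the centre of mass momenta of the beam proton
and the $\Theta^+$. Spins and decay directions refer to rest frames reached
by pure boosts, so no nonrelativistic approximation is made. The Pauli
matrices of the beam, target and hyperon are $\vec\sigma_1$, $\vec\sigma_2$
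and $\vec\sigma$. The amplitude $M(\vec k,\vec p)$ is a rotationally
covariant matrix in spin space, and the unpolarized cross section is
$I=\frac14\Tr MM^\dagger$. Parity conservation and the Pauli principle read
\be
M(-\vec k,-\vec p)=\eta M(\vec k,\vec p),\qquad
M(\vec k,-\vec p)=-M(\vec k,\vec p)P_{12},
\label{sym}
\ee
where $P_{12}$ exchanges the proton spins. For $a=x,y,z$ define
\be
\tau_a=ie^{-i\pi J_a},\qquad B_a=\sigma_{1a}\sigma_{2a},\qquad
C_a=\sigma_a\tau_a .
\ee
The $\tau_a$ are Hermitian and multiply like Pauli matrices, and
$\tau_a=(-1)^{m-1/2}$ when $J_a=m$. The $C_a$ therefore commute, with
$C_a^2=1$ and $C_xC_y=-C_z$. A rotation by $\pi$ about the axis $a$ acts as
$-B_a$ on the initial spins and as $-C_a$ on the final ones.

Take $\vec p$ along $z$ and $\hat k=(\sin\theta,0,\cos\theta)$. The rotation
about $y$ reverses both momenta. The rotation about $x$ reverses $\vec p$
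and sends $\theta$ to $\pi-\theta$. Together with Eq.~(\ref{sym}) they give
\begin{gather}
C_yM(\theta)=\eta M(\theta)B_y , \label{bohr}\\
M(\pi-\theta)=-C_xM(\theta)B_xP_{12} . \label{pauli}
\end{gather}
Equation~(\ref{bohr}) is Bohr's rule. It seems to call for a measurement of
$\tau_y$, which the angular distribution of $\Theta^+\to KN$ does not
provide. For $J\ge3/2$, however, there are moments of the two decay
distributions which receive contributions from only one eigenvalue of $C_y$.
We now construct them.

Let $\hat q$ be the direction of the nucleon in the $\Theta^+$ decay. Summed
over the nucleon spin, the decay distribution for either parity is the
expectation value of
\be
E(\hat q)=\frac{2J+1}{8\pi}\sum_{\lambda=\pm1/2}
|\hat q,\lambda\rangle\langle\hat q,\lambda| ,
\label{decay}
\ee
where $|\hat q,\lambda\rangle$ has $\vec J\cdot\hat q=\lambda$. Since
$E(-\hat q)=E(\hat q)$, only multipoles of even rank occur. The highest
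rank, $2J-1$, is present, because the state $J_z=J$ decays with a
distribution proportional to $(1-q_z^2)^{J-1/2}$. For $J\ge3/2$ put
\be
w(\hat q)=q_y\,(q_z+iq_x)^{2J-2},\qquad
W=\int d\Omega_q\,w(\hat q)E(\hat q).
\ee
With $y$ as the polar axis, $w$ is proportional to $Y_{2J-1,\,2J-2}$. By the
Wigner--Eckart theorem $W$ is thus a nonzero multiple of
\be
[J_-,J_+^{2J-1}]=-(2J-1)\left(J_yJ_+^{2J-2}+J_+^{2J-2}J_y\right),
\qquad J_\pm=J_z\pm iJ_x .
\ee
This operator takes $J_y=m$ to $m'=m+2J-2$ with a factor $m+m'$. Of the
three possible transitions,
\be
(m',m)=(J,\,2-J),\quad (J-1,\,1-J),\quad (J-2,\,-J),
\ee
the second is therefore absent. The other two both go from $\tau_y=-\nu$ to
$\tau_y=\nu$, where $\nu=(-1)^{J-1/2}$. Similarly $\sigma_z\pm i\sigma_x$
goes from $\sigma_y=\mp1$ to $\sigma_y=\pm1$. Hence the operators
$X_\pm=(\sigma_z\pm i\sigma_x)W$ obey
\be
C_yX_\pm=X_\pm C_y=\pm\nu X_\pm .
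\label{xy}
\ee
Because $2J-2$ is odd, the rotation by $\pi$ about $x$ turns $w$ into $w^*$.
It turns $\sigma_z\pm i\sigma_x$ into $-(\sigma_z\mp i\sigma_x)$, so that
\be
C_xX_\pm C_x=-X_\pm^\dagger .
\label{xx}
\ee

Our observables are the complex moments
\be
Z_\pm(\theta)=\tfrac14\Tr\left[X_\pm M\sigma_{1y}M^\dagger\right].
\ee
They require only the directions of the decay products. The direction
$\hat n$ of the proton from the $\Sigma^+$ is distributed as
$(1+\alpha\,\vec\sigma\cdot\hat n)/4\pi$, with $\alpha\simeq-0.98$. Weight
each event by $(n_z\pm in_x)w(\hat q)$ and keep the part which is odd in the
beam polarization $\vec P$. The result is $\frac13\alpha P_yZ_\pm$. There is
no term in $P_x$ or $P_z$, by Eq.~(\ref{bohr}), since $X_\pm$ commutes with
$C_y$ while $\sigma_{1x}$ and $\sigma_{1z}$ anticommute with $B_y$.

Let $Z'_\pm$ be the same moments for a polarized target, with $\sigma_{2y}$
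in place of $\sigma_{1y}$. Equation~(\ref{bohr}) gives
$M\sigma_{2y}=MB_y\sigma_{1y}=\eta C_yM\sigma_{1y}$, and so by
Eq.~(\ref{xy})
\be
Z'_\pm(\theta)=\pm\nu\eta\,Z_\pm(\theta).
\ee
On the other hand $B_xP_{12}\,\sigma_{1y}\,P_{12}B_x=-\sigma_{2y}$, so
Eqs.~(\ref{pauli}) and (\ref{xx}) give
\be
Z_\pm(\pi-\theta)
=\tfrac14\Tr\left[X_\pm^\dagger M(\theta)\sigma_{2y}M(\theta)^\dagger\right]
=Z'_\pm(\theta)^* .
\ee
Eliminating the target moments, we reach our main result,
\be
Z_\pm(\pi-\theta)=\pm(-1)^{J-1/2}\,\eta\;Z_\pm(\theta)^* .
\label{main}
\ee
It is exact at every energy and angle, however many partial waves
contribute. Let $\bar Z_\pm$ denote the moments integrated over any range of
energy and any range of $\theta$ symmetric about $90^\circ$. For $J\ge3/2$
the alternatives are then:
\begin{itemize}
\item {\bf Positive parity:} $\bar Z_{\nu}$ is real and $\bar Z_{-\nu}$ is
imaginary.
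\item {\bf Negative parity:} $\bar Z_{\nu}$ is imaginary and
$\bar Z_{-\nu}$ is real.
\end{itemize}
One nonzero moment decides between them, and the values of $\alpha$ and
$|\vec P|$ are not needed. For $J=3/2$ the conditions on the real parts
reduce to
\be
\langle P_y\,n_zq_zq_y\rangle=\eta\,\langle P_y\,n_xq_xq_y\rangle ,
\ee
where the averages run over events taken with equal luminosities for two
opposite beam polarizations.

No symmetry makes the signal vanish for either parity. At a given angle
$0<\theta<90^\circ$, Eq.~(\ref{bohr}) is the only constraint on $M$. Indeed,
any solution can be multiplied by a smooth function of $\theta$ supported
inside this interval, and then extended by Eq.~(\ref{pauli}) and by
rotations. One solution is $M=|f\rangle\langle i|$, where $|i\rangle$ has
$\sigma_{1y}=1$, $\sigma_{2y}=\nu\eta$, and
$|f\rangle=|{\uparrow},J\rangle+|{\downarrow},2-J\rangle$, with projections
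along $y$. It has $Z_+=\frac14\langle f|X_+|f\rangle\neq0$. Thus
$Z_+(\theta)$ is a nonzero polynomial in the real and imaginary parts of the
independent amplitudes, and it vanishes only on a set of measure zero.

The condition $J\ge3/2$ cannot be removed, because of an ambiguity of the
kind found by Minami~\cite{minami} (compare Ref.~\cite{nl} for
photoproduction). Suppose the $\Theta^+$ is produced only with helicity
$\pm1/2$, as it must be if $J=1/2$. The amplitude $M'=2(\vec J\cdot\hat k)M$
is rotationally covariant and satisfies Eq.~(\ref{sym}) with the opposite
$\eta$. On the two helicity states $2\vec J\cdot\hat k$ is unitary. The
$2\times2$ matrix of $E(\hat q)$ between them is a multiple of the unit
matrix, since they form a Kramers pair and even multipoles are even under
time reversal. Hence $M'^\dagger OEM'=M^\dagger OEM$ for every hyperon spin
operator $O$, and all angular distributions agree, even with both protons
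polarized. For $J=1/2$ one therefore needs either dynamical information,
such as the threshold law, or the polarization of the decay nucleon. For
higher spin the same argument shows that no test based on symmetry and
angular distributions alone can cover every amplitude.

We now show that for $J=1/2$ the threshold law can be used without a
polarized target. Fix the axes in space, with $z$ along the beam, and let
$\hat k$ range over the sphere. Normalize $\int d\Omega_k\Tr M^\dagger M=1$,
and let $\epsilon$ be an upper bound on the fraction of the cross section
with final orbital angular momentum $L\ge1$. Consider
\be
D=\int d\Omega_k\,\Tr\left[\sigma_zM\sigma_{1z}M^\dagger\right],\qquad
A=\int d\Omega_k\,\Tr\left[F(\hat k)M\sigma_{1y}M^\dagger\right].
\ee
Here $D$ is the longitudinal spin transfer, and $F$ is any Hermitian
operator on the hyperon spin which is odd in $\hat k$ and has eigenvalues in
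$[-1,1]$. The choice $F=\mathrm{sgn}\,k_x$ makes $A$ the left--right
asymmetry. The choice $F=\sigma_y\,\mathrm{sgn}\,k_z$ makes it the
forward--backward asymmetry of the transverse spin transfer.

Let $|0\rangle$ be the $pp$ singlet. Then $|a\rangle=\sigma_{1a}|0\rangle$
is the triplet with zero projection on the axis $a$, and
\be
\sigma_{1a}=S_a+|0\rangle\langle a|+|a\rangle\langle0| ,
\label{split}
\ee
where $\vec S$ is the total $pp$ spin. Write $s=M|0\rangle$ and
$t_a=M|a\rangle$, and let $t_\pm$ be the amplitudes from the triplets with
$S_z=\pm1$. Equation~(\ref{sym}) gives
$M(-\vec k,\vec p)=-\eta M(\vec k,\vec p)P_{12}$. Under $\vec k\to-\vec k$,
therefore, $s$ is multiplied by $\eta$ and each $t$ by $-\eta$. Only the
first term of Eq.~(\ref{split}) survives the integration in $D$, and only
the other two in $A$:
\be
D=\int d\Omega_k\left(t_+^\dagger\sigma_zt_+-t_-^\dagger\sigma_zt_-\right),
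\qquad A=2\,\mathrm{Re}\int d\Omega_k\;s^\dagger Ft_y .
\ee
Let norms include the integral over $\hat k$, and write
$\|t_+\|^2+\|t_-\|^2=u+v$, where $u$ comes from $L=0$ and $v$ from $L\ge1$.
Axial symmetry gives $\|t_x\|^2=\|t_y\|^2=(u+v)/2$. It follows that
\be
|D|\le u+v,\qquad |A|\le2\|s\|\,\|t_y\|\le\|s\|^2+\tfrac12(u+v).
\label{cs}
\ee

If $\eta=+1$, the triplet amplitudes are odd in $\hat k$. Then $u=0$ and
$|D|\le v\le\epsilon$. If $\eta=-1$, it is $s$ that is odd, so
$\|s\|^2+v\le\epsilon$. The $L=0$ part of $t_\pm$ has total spin projection
$\pm1$, which for $J=1/2$ forces $\sigma_z=\pm1$. Different values of $L$ do
not interfere in $D$, so $D\ge u-v$. Equation~(\ref{cs}) then gives
$|A|\le\|s\|^2+v+D/2\le\epsilon+D/2$. For $J=1/2$ we have thus proved:
\begin{itemize}
\item {\bf Positive parity} is established if $|A|-D/2>\epsilon$.
\item {\bf Negative parity} is established if $|D|>\epsilon$.
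\end{itemize}
The second criterion is the known spin-transfer
test~\cite{rekalo,uzikov}, here with an exact error bound. The first
supplies the missing signal for positive parity. Under the $S$-wave
dominance assumed in Ref.~\cite{thh}, $\epsilon$ is of order $k^2$. For
positive parity $D$ is also of order $k^2$, whereas $A$ is an $S$--$P$
interference of order $k$. For example, the allowed amplitudes $s=h\chi$ and
$t_a=g(\hat p\times\vec k)_a\chi$, with $\chi$ the final spin
singlet~\cite{han1}, give a left--right asymmetry $A=k\,\mathrm{Re}(g/h)$ to
leading order. Close enough to threshold, positive parity is therefore
established whenever the term of order $k$ in $A$ is nonzero for some $F$.
Negative parity is established whenever the $^3P_1\to{}^3S_1$ amplitude,
which determines $u$, is nonzero.

The other way around the ambiguity is to measure the polarization of the
decay nucleon. In that case the threshold, both initial polarizations and
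the exceptional amplitudes can all be removed, for any $J$. Return to the
axes of Eqs.~(\ref{bohr}) and (\ref{pauli}) and set $\theta=90^\circ$, so
that $C_xM=-MB_xP_{12}$. The operator $B_a$ is $-1$ on $|0\rangle$ and
$|a\rangle$ and is $+1$ on the other two states. Each initial state thus
produces definite values of $C_x$ and $C_y$:
\be
\begin{array}{c|cccc}
 & |0\rangle & |x\rangle & |y\rangle & |z\rangle\\ \hline
C_x & -1 & +1 & -1 & -1\\
C_y & -\eta & +\eta & -\eta & +\eta
\end{array}
\ee
The combination $C_x=+1$, $C_y=-\eta$ never occurs. Its projector is
$Q=\frac14(1+C_x)(1-\eta C_y)$, and $C_xC_y=-C_z$ implies
$C_y-C_z-\eta C_x=\eta(1-4Q)$. For unpolarized protons at $90^\circ$ and any
energy we obtain
\be
\langle C_y\rangle-\langle C_z\rangle-\eta\langle C_x\rangle=\eta .
\label{ninety}
\ee
For $J^\pi=\frac12^+$ this has the form of a familiar relation in elastic
$pp$ scattering at $90^\circ$~\cite{blw}. The derivation shows that the
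final particles need not be identical, and that the relation distinguishes
the two parities. The threshold correlations found for $J=1/2$ in
Ref.~\cite{uzikov} satisfy it.

The left side of Eq.~(\ref{ninety}) can be measured without knowing $\eta$.
Let $\vec\sigma_N^{\,\parallel}$ and $\vec\sigma_N^{\,\perp}$ be the parts
of the decay nucleon's Pauli vector along and perpendicular to $\hat q$. For
$J=1/2$ the decay matrix is $1$ if $\eta=-1$ and $\vec\tau\cdot\hat q$ if
$\eta=+1$. The two parts therefore measure $\hat q(\hat q\cdot\vec\tau)$ and
$-\eta[\vec\tau-\hat q(\hat q\cdot\vec\tau)]$, whose averages over $\hat q$
are $\frac13\vec\tau$ and $-\frac23\eta\vec\tau$. Equation~(\ref{ninety})
becomes
\be
3\langle\sigma_y\sigma_{Ny}^{\parallel}\rangle
-3\langle\sigma_z\sigma_{Nz}^{\parallel}\rangle
+\tfrac32\langle\sigma_x\sigma_{Nx}^{\perp}\rangle=\eta .
\label{unit}
\ee
For general $J$, Byers and Fenster~\cite{bf} showed that the angular moments
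of the longitudinal nucleon polarization give all the odd multipoles of the
parent. Those of the transverse polarization give the same multipoles times
$\eta$, in both cases with known nonzero coefficients. The $\tau_a$ are odd
under time reversal and so contain only odd multipoles. Hence
$\langle C_y\rangle$, $\langle C_z\rangle$ and $\eta\langle C_x\rangle$ are
again measured directly. The signal is $\pm1$ whatever the production
mechanism.

A finite bin $|\theta-\pi/2|\le\delta$ multiplies the signal by
$1-4\langle Q\rangle$. If waves up to $L_{\max}$ contribute, $M(\theta)$ is
a trigonometric polynomial of degree at most $L_{\max}$. Bernstein's
inequality then bounds the norm of $dM/d\theta$ by $L_{\max}$ times the
largest norm of $M$. Since $QM(\pi/2)=0$, we have
$\langle Q\rangle\le(L_{\max}\delta)^2I_{\max}/\bar I$, where $I_{\max}$ is
the largest cross section at any angle and $\bar I$ is its mean in the bin.
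The sign is unchanged as long as $\langle Q\rangle<1/4$.

For $J=3/2$ the missing state also gives a test that needs neither polarized
protons nor a polarimeter. Put $\Gamma_x=(J_yJ_z+J_zJ_y)/\sqrt3$ and
cyclically. The spin matrices give $\Gamma_a^2=1$ and
$\Gamma_x\Gamma_y=-\Gamma_y\Gamma_x=i\tau_z$. The operators
$G_a=\sigma_a\Gamma_a$ thus commute, have eigenvalues $\pm1$, and obey
$G_xG_y=-C_z$ and its cyclic permutations. The forbidden states are those
with $(G_x,G_y,G_z)=\pm(\eta,-1,1)$, and on all others
$\eta G_x-G_y+G_z=\pm1$. Equation~(\ref{decay}) reads
$E=[\frac94-(\vec J\cdot\hat q)^2]/4\pi$, whence
$\langle n_xq_yq_z\rangle=-\alpha\langle G_x\rangle/(15\sqrt3)$, and
cyclically. At $90^\circ$, therefore,
\be
\left|\langle\eta\,n_xq_yq_z-n_yq_zq_x+n_zq_xq_y\rangle\right|
\le\frac{|\alpha|}{15\sqrt3} .
\label{ineq}
\ee
A violation for one value of $\eta$ excludes that parity. With the wrong
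value the left side can reach three times the bound, since the states
$\pm(-\eta,-1,1)$ can be produced from $|x\rangle$.

Apart from the bound $\epsilon$ in the threshold test, these results use
only rotational invariance, parity conservation and the Pauli principle.
Equation~(\ref{ninety}) is always decisive. The other tests never select the
wrong parity, but they need a sufficient signal, and in this respect they
are weaker than the double-polarization measurement of Ref.~\cite{thh}.
Whether the signal is present is seen in the data themselves.

All of these measurements of reaction~(\ref{reaction}) can be made on an
ordinary hydrogen target. Equation~(\ref{main}) needs only a transversely
polarized beam, and it can be applied at the energy where the yield is
greatest. The threshold test needs longitudinal as well as transverse beam
polarization, while Eq.~(\ref{unit}) needs a second scattering of the
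nucleon and uses only events near $90^\circ$. The moments must be corrected
for acceptance. We give no estimate of running time, since the cross section
and the sizes of $Z_\pm$ and $A$ depend on the unknown dynamics.

\section*{Acknowledgments}
The choice of reaction, and the idea of using the Pauli principle in it to
find the parity of the $\Theta^+$, are due to Thomas, Hicks and
Hosaka~\cite{thh}.

\end{document}
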